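# A short proof of the Chen–Guo–He theorem on prescribing σₖ + ασₖ₋₁ of the Ricci tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Guo and He solved the equation $\sigma_k+\alpha\sigma_{k-1}=f$ for the negative of the Ricci tensor in a conformal class. We give a short proof that treats both of their cases at once and also yields uniqueness. Once the conformal factor is bounded, a single application of the maximum principle bounds its gradient and Hessian together. The same computation gives their local estimates.

## 1. Introduction

Throughout, $(M,g_0)$ is a smooth closed Riemannian manifold of dimension $n$, and $3\le k\le n$. For a symmetric matrix $X$, let $\sigma_j(X)$ be the $j$-th elementary symmetric function of its eigenvalues, and let $\Gamma_j=\{X:\sigma_1(X),\dots,\sigma_j(X)>0\}$. For a metric $g$ put $V_g=-g^{-1}\mathrm{Ric}_g/(n-2)$.

The main theorem of Chen, Guo and He [CGH] states that if $V_{g_0}\in\Gamma_k$, then some metric $g$ conformal to $g_0$ satisfies
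$$\sigma_k(V_g)+\alpha\,\sigma_{k-1}(V_g)=f,$$
provided that $\alpha,f\in C^\infty(M)$ and either **(A)** $\alpha\le0$ and $f>0$, or **(B)** $\alpha<0$ and $f\equiv0$. In both cases $a=-\alpha$ and $b=f^{1/k}$ are smooth, so both are contained in the following statement.

**Theorem 1.** *Suppose that $V_{g_0}\in\Gamma_k$. Let $a,b\in C^\infty(M)$ satisfy $a\ge0$, $b\ge0$ and $a+b>0$. Then there is exactly one smooth metric $g$ conformal to $g_0$ for which $V=V_g$ satisfies*
$$\sigma_k(V)=a\,\sigma_{k-1}(V)+b^k,\qquad V\in\Gamma_{k-1}. \tag{1}$$
*Moreover, $V_g\in\Gamma_k$.*

### Earlier proofs

The case $\alpha=0$ is due to Gursky and Viaclovsky [GV]. In [CGH], each of (A) and (B) has its own homotopy, gradient estimate and Hessian estimate, and existence comes from degree theory.

The shortest proof of (A) that I know is that of Chen and He [CH]. Their theorem also allows modified Schouten tensors, further terms $\sigma_l$, and $\alpha$ of either sign; these extensions are not pursued here. They too use two separate derivative estimates and degree theory. To handle the term $f/\sigma_{k-1}$, both papers use three devices of Guan and Zhang [GZ]:

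- a refined concavity inequality, followed by completing a square in the third derivatives;
- a lower bound for the trace of the linearized operator;
- a case distinction according to the size of $\sigma_k/\sigma_{k-1}$.

Case (B) is a Hessian quotient equation. Other work on such equations and their relatives [Gu, Y, Z, XX] also estimates the gradient and the Hessian separately.

### What is new

The contribution is the proof, which rests on two observations.

1. The equation can be written as $\Phi=0$, where $\Phi$ is concave and homogeneous of degree one in the tensor and the coefficients *jointly*. One tangent-plane inequality then gives ellipticity and controls every term containing a derivative of $a$ or $b$. This replaces all three devices above and merges (A) with (B).
2. For $g=e^{2u}g_0$, the single function $\Delta u+(n-1)|\nabla u|^2+\Lambda e^u$ bounds $\nabla u$ and $\nabla^2u$ together. No separate gradient estimate is needed.

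The continuity method then finishes the proof, without degree theory.

Several ingredients have precedents. The quotient form of the equation is from [GZ]. Joint convexity in the matrix and in roots of the coefficients appears in Dong's work on Bellman equations [D, Lemma 3.2], which builds on Krylov [K2]. Additive test functions go back to Bernstein, and $\Delta u+N|\nabla u|^2$ is used in [C, CGH, CH]. S. Chen [C] obtained Hessian bounds directly from $C^0$ bounds for the Schouten tensor. There, positivity of the trace gives $|\nabla u|^2\le C(1+\Delta u)$. For the negative Ricci tensor the trace gives no such inequality, and the term $\Lambda e^u$ takes its place. The continuity argument follows the pattern of [GV].

### Results used

We quote only the following classical facts, all of which are also used in [CGH].

**(F1)** Each $\Gamma_j$ is an open convex cone containing the positive definite matrices. The functions $\sigma_{k-1}^{1/(k-1)}$ and $\sigma_k/\sigma_{k-1}$ are concave on $\Gamma_{k-1}$ ([Gå], [HS]; see [CNS] for the passage from eigenvalues to matrices). On $\Gamma_k$, Maclaurin's inequalities give $\sigma_j^{1/j}\ge\sigma_k^{1/k}$ for $1\le j\le k$.

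**(F2)** (Evans–Krylov and Schauder theory; [E], [K1], [GT, Chapters 6 and 17].) Let $G_t(x,u,\nabla u,\nabla^2u)=0$, $t\in[0,1]$, be a smooth family of elliptic equations defined on an open set $\mathcal O$ of 2-jets on $M$. Suppose that, in the Hessian variable, $\mathcal O$ is convex and $G_t$ is concave. Then $C^{2,\gamma}$ solutions are smooth, and those whose 2-jets lie in a fixed compact subset of $\mathcal O$ are uniformly bounded in every $C^m(M)$. Also, a linear elliptic operator with smooth coefficients and negative zeroth-order coefficient is an isomorphism $C^{2,\gamma}(M)\to C^{\gamma}(M)$, for $0<\gamma<1$.

## 2. An algebraic lemma

Define a smooth function on $\Gamma_{k-1}\times\mathbb R^2$ by
$$\Phi(X,y,z)=\frac{\sigma_k(X)}{\sigma_{k-1}(X)}-y-\frac{z^k}{\sigma_{k-1}(X)}.$$
It is homogeneous of degree one, and (1) reads $\Phi(V,a,b)=0$. Repeated indices are summed throughout.

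**Lemma 2.** *The function $\Phi$ is concave on $\mathcal C=\Gamma_{k-1}\times\mathbb R\times[0,\infty)$. At each point of $\mathcal C$ its differential has the form*
$$d\Phi=T\,\big(P^{ij}dX_{ij}-p\,dy-q\,dz\big),$$
*where $T>0$, the symmetric matrix $P$ satisfies $P\ge0$ and $\operatorname{tr}P=1$, and $0\le p,q\le 2k$.*

*Proof.* Since $z^k$ is convex for $z\ge0$, its perspective $r(z/r)^k$ is jointly convex for $z\ge0$, $r>0$. It is also nonincreasing in $r$. Substituting the concave function $r=\sigma_{k-1}(X)^{1/(k-1)}$ shows that $z^k/\sigma_{k-1}(X)$ is convex. Hence $\Phi$ is concave by (F1).

Concavity and Euler's identity $d\Phi_Z(Z)=\Phi(Z)$ give
$$d\Phi_Z(Z')\ge\Phi(Z')\qquad\text{for all }Z,Z'\in\mathcal C .$$
First take $Z'=(Y,0,0)$ with $Y$ an arbitrary positive definite matrix. Then $\Phi(Z')>0$, so $\partial\Phi/\partial X$ is positive semidefinite and its trace $T$ is positive. This defines $P,p,q$, and $p,q\ge0$ by the formula for $\Phi$. Next take $Z'=(2kI,1,1)$. We get
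$$T(2k-p-q)\ge 2(n-k+1)-1-\frac1{\sigma_{k-1}(2kI)}\ge0. \qquad\square$$

## 3. The estimate

Derivatives and norms refer to $g_0$, and tensors are written in $g_0$-orthonormal frames. Put $\tau=1/(n-2)$ and $B=V_{g_0}$. For $g=e^{2u}g_0$, the transformation law of the Ricci tensor gives $V_g=e^{-2u}U$, where
$$U=U[u]=\nabla^2u+\tau(\Delta u)I+|\nabla u|^2I-du\otimes du+B. \tag{2}$$
Call $u$ *admissible* if $U\in\Gamma_{k-1}$ everywhere. By homogeneity, (1) becomes
$$G[u]:=\Phi\big(U,\,ae^{2u},\,be^{2u}\big)=0. \tag{3}$$

**Proposition 3.** *If $b\ge0$, every admissible solution $u\in C^4(M)$ of (3) satisfies*
$$S:=1+|\nabla u|^2+|\nabla^2u|\le C.$$

Here and in the proof, the positive constants $c,C$ and those implicit in $O(\cdot)$ depend only on $g_0$, $k$, and upper bounds for $\sup|u|$, $\|a\|_{C^2}$ and $\|b\|_{C^2}$.

*Proof.* **Step 1: differentiating the equation.** Let $Z=(U,ae^{2u},be^{2u})$, so that $\Phi(Z)\equiv0$. Euler's identity, one differentiation, and two differentiations together with concavity give, respectively,
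$$d\Phi_Z(Z)=0,\qquad d\Phi_Z(\nabla_mZ)=0,\qquad d\Phi_Z(\Delta Z)\ge0 .$$
(Differentiate along geodesics, in parallel orthonormal frames.) Apply Lemma 2 at $Z$ and divide by $T$. Since $p$ and $q$ are bounded,
$$P^{ij}U_{ij}=O(1),\qquad P^{ij}\nabla_mU_{ij}=O(S^{1/2}),\qquad P^{ij}\Delta U_{ij}\ge-CS .$$
Introduce the bounded symmetric matrices
$$A=P+\tau I,\qquad Q=I-P .$$
By (2) and $\operatorname{tr}P=1$, the three relations become
$$\begin{aligned}
A^{ij}u_{ij}+Q^{ij}u_iu_j&=O(1),\\
A^{ij}u_{ijm}+2Q^{ij}u_iu_{jm}&=O(S^{1/2}),\\
A^{ij}u_{ijmm}+2Q^{ij}u_iu_{jmm}+2Q^{ij}u_{im}u_{jm}&\ge-CS.
\end{aligned}\tag{4}$$
Define
$$L\varphi=A^{ij}\varphi_{ij}+2Q^{ij}u_i\varphi_j .$$
The Ricci identities give $u_{ijm}=u_{mij}+O(|\nabla u|)$, $u_{jmm}=(\Delta u)_j+O(|\nabla u|)$ and $u_{ijmm}=(\Delta u)_{ij}+O(S)$. Multiply the first line of (4) by $e^u$, and contract the second with $2u_m$. The three lines then yield
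$$\begin{aligned}
Le^u&=e^u(A+Q)^{ij}u_iu_j+O(1),\\
L|\nabla u|^2&=2A^{ij}u_{im}u_{jm}+O(S),\\
L\Delta u&\ge-2Q^{ij}u_{im}u_{jm}-CS.
\end{aligned}\tag{5}$$
Put $w=\Delta u+(n-1)|\nabla u|^2+C_0$, where the constant $C_0$ is chosen below. Since $A+Q=(1+\tau)I$ and $(n-1)A-Q=nP+\tau I\ge\tau I$, we obtain
$$Le^u\ge c_1|\nabla u|^2-C_1,\qquad Lw\ge2\tau|\nabla^2u|^2-C_1S \tag{6}$$
for some positive constants $c_1,C_1$.

**Step 2: $w$ is comparable to $S$.** The trace of (2) gives
$$\Delta u=\frac{\operatorname{tr}U}{1+n\tau}-\frac{n-2}{2}|\nabla u|^2+O(1).$$
Since $U\in\Gamma_{k-1}\subset\Gamma_2$, we have $\operatorname{tr}U>0$ and $|U|^2=(\operatorname{tr}U)^2-2\sigma_2(U)\le(\operatorname{tr}U)^2$. Hence (2) gives $S\le C(1+\operatorname{tr}U+|\nabla u|^2)$. On the other hand,
$$w=\frac{\operatorname{tr}U}{1+n\tau}+\frac n2|\nabla u|^2+C_0+O(1).$$
So we can fix $C_0$ such that
$$cS\le w\le CS. \tag{7}$$

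**Step 3: the maximum principle.** Let $\Lambda=(C_1+1)/c_1$. At a maximum point of $w+\Lambda e^u$, (6) gives
$$0\ge L(w+\Lambda e^u)\ge 2\tau|\nabla^2u|^2-C_1|\nabla^2u|+|\nabla u|^2-C .$$
Thus $S\le C$ at that point. By (7), the maximum of $w+\Lambda e^u$ is at most $C$, and hence $S\le C$ everywhere. $\square$

## 4. Proof of Theorem 1

**Comparison and uniqueness.** If $u,v$ are admissible and $G[u]\ge0\ge G[v]$, then $u\le v$. Indeed, at a positive maximum of $u-v$ we would have $\nabla u=\nabla v$ and $\nabla^2u\le\nabla^2v$, so $U[u]\le U[v]$. The function $\Phi$ is nondecreasing in $X$ by Lemma 2, and strictly decreasing in $y$ and in $z\ge0$. Since $a,b\ge0$ and $a+b>0$, this gives $G[u]<G[v]$ at that point, a contradiction. Uniqueness follows.

**The path.** For $t\in[0,1]$, let $G_t$ be the operator (3) with coefficients
$$a_t=(1-t)\frac{\sigma_k(B)}{\sigma_{k-1}(B)}+ta,\qquad b_t=tb .$$
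Because $B\in\Gamma_k$, these are nonnegative, and $a_t+b_t$ has a positive lower bound on $M\times[0,1]$. By Lemma 2, on admissible jets $G_t$ is concave in $\nabla^2u$ and elliptic, with leading coefficient matrix $TA>0$.

Let $J$ be the set of $t\in[0,1]$ for which $G_t[u]=0$ has a smooth admissible solution. Since $G_0[0]=0$, we have $0\in J$. Below, write $y=a_te^{2u}$ and $z=b_te^{2u}$.

**$J$ is open.** The linearization of $G_t$ at a solution is
$$\varphi\longmapsto T\,L\varphi-2\Big(y+\frac{kz^k}{\sigma_{k-1}(U)}\Big)\varphi .$$
Its zeroth-order coefficient is negative. Openness follows from (F2) and the implicit function theorem.

**$J$ is closed.** Every constant $v$ is admissible, and
$$G_t[v]=\frac{\sigma_k(B)}{\sigma_{k-1}(B)}-a_te^{2v}-\frac{b_t^ke^{2kv}}{\sigma_{k-1}(B)} .$$
Hence $G_t[-R]>0>G_t[R]$ for some large $R$ independent of $t$. By comparison, every admissible solution satisfies $|u|\le R$. Proposition 3 then bounds $\|u\|_{C^2}$ uniformly in $t$.

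The equation says that $\sigma_k(U)=y\,\sigma_{k-1}(U)+z^k>0$, so $U\in\Gamma_k$. By (F1), $\sigma_k(U)\ge y\,\sigma_k(U)^{(k-1)/k}+z^k$, and therefore
$$\sigma_j(U)^{1/j}\ge\sigma_k(U)^{1/k}\ge\max(y,z)\ge c>0\qquad(1\le j\le k).$$
Thus $U$ stays in a fixed compact subset of $\Gamma_k$. By (F2), the solutions are bounded in every $C^m(M)$. By the Arzelà–Ascoli theorem, $J$ is closed.

Therefore $J=[0,1]$, and the solution at $t=1$ gives the required metric. $\blacksquare$

## 5. The local estimates

This section is not needed for Theorem 1. It shows that (5) also gives the other two theorems of [CGH], the local estimates for the Ricci and Schouten tensors.

**Theorem 4.** *Let $\Omega\subset M$ be open and $K\subset\Omega$ compact. Let $u\in C^4(\Omega)$ and $a,b\in C^2(\Omega)$, with $b\ge0$. Suppose that (1) holds in $\Omega$, where either*

*(i) $g=e^{2u}g_0$ and $V=V_g$, or*

*(ii) $g=e^{-2u}g_0$ and $V=\frac1{n-2}\,g^{-1}\big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\big)$ is the Schouten tensor of $g$.*

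*Then $|\nabla u|^2+|\nabla^2u|\le C$ on $K$, where $C$ depends only on $g_0,k,K,\Omega$ and upper bounds for $\sup_\Omega|u|$, $\|a\|_{C^2(\Omega)}$ and $\|b\|_{C^2(\Omega)}$.*

No sign is required of $a=-\alpha$. If $f\ge\theta>0$, the $C^2$ norm of $b=f^{1/k}$ is controlled by $\theta$ and $\|f\|_{C^2}$. If $f\equiv0$, take $b=0$. This recovers the statements in [CGH].

*Proof.* We first find, in each case, a function $w$ satisfying (7) and a function $h$ such that
$$1\le h\le C,\qquad|\nabla h|\le CS^{1/2},\qquad\frac{Lw}{w}-\frac{Lh}{h}\ge cS-C. \tag{8}$$

*Case (i).* Steps 1 and 2 above are pointwise, so (6) and (7) hold in $\Omega$. Take $h=1+\sup_\Omega e^u-e^u$; a similar weight appears in the gradient estimate of [Z]. Then
$$\frac{Lw}{w}-\frac{Lh}{h}\ge c\Big(\frac{|\nabla^2u|^2}{S}+|\nabla u|^2\Big)-C .$$
From $S^2\le3(1+|\nabla u|^4+|\nabla^2u|^2)$ we get $S\le3(1+|\nabla u|^2+|\nabla^2u|^2/S)$, and (8) follows.

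*Case (ii).* The equation is $\Phi(U,ae^{-2u},be^{-2u})=0$, where
$$U=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2I+B$$
and $B$ is now the Schouten tensor of $g_0$. The derivation of (4) and (5) is unchanged, with $A=P$ and $Q=P-\frac12I$. Following [C], take
$$w=\Delta u+|\nabla u|^2+C_0=\operatorname{tr}U+\tfrac n2|\nabla u|^2+C_0-\operatorname{tr}B .$$
As in Step 2, $|U|\le\operatorname{tr}U$ gives (7). Since $A-Q=\frac12I$, (5) gives $Lw\ge|\nabla^2u|^2-CS$. Finally, $\operatorname{tr}U>0$ gives $\frac{n-2}2|\nabla u|^2\le\Delta u+C$, so $S\le C(1+|\nabla^2u|)$. Hence (8) holds with $h=1$.

*The cutoff.* Choose $\rho\in C_c^\infty(\Omega)$ with $0\le\rho\le1$ and $\rho=1$ on $K$. Let $\rho^2w/h$ attain its maximum $\mu>0$ at $x_0$. Then $w-\mu h\rho^{-2}$ has a local maximum, equal to zero, at $x_0$. Since $A\ge0$, at this point
$$\frac{Lw}{w}\le\frac{L(h\rho^{-2})}{h\rho^{-2}}
=\frac{Lh}{h}-\frac{2L\rho}{\rho}+\frac{6A^{ij}\rho_i\rho_j}{\rho^2}-\frac{4A^{ij}h_i\rho_j}{h\rho}.$$
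Using (8) and $|L\rho|\le CS^{1/2}$, we get $cS\le C(\rho^{-2}+\rho^{-1}S^{1/2})$. Thus $\rho^2S\le C$ at $x_0$. By (7), $\mu\le C$, and so $S\le C$ on $K$. $\square$

## References

[CNS] L. Caffarelli, L. Nirenberg, J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III*, Acta Math. 155 (1985), 261–301.

[CGH] L. Chen, X. Guo, Y. He, *A class of fully nonlinear equations arising in conformal geometry*, arXiv:1910.02568 (version of October 2019).

[CH] L. Chen, Y. He, *Fully nonlinear equations of Krylov type on Riemannian manifolds with negative curvature*, arXiv:2006.02325.

[C] S.-Y. S. Chen, *Local estimates for some fully nonlinear elliptic equations*, Int. Math. Res. Not. 2005, no. 55, 3403–3425.

[D] H. Dong, *Hessian equations with elementary symmetric functions*, arXiv:math/0509487.

[E] L. C. Evans, *Classical solutions of fully nonlinear, convex, second-order elliptic equations*, Comm. Pure Appl. Math. 35 (1982), 333–363.

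[Gå] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959), 957–965.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Gu] B. Guan, *Complete conformal metrics of negative Ricci curvature on compact manifolds with boundary*, Int. Math. Res. Not. 2008, rnn105.

[GZ] P. Guan, X. Zhang, *A class of curvature type equations*, arXiv:1909.03645.

[GV] M. Gursky, J. Viaclovsky, *Fully nonlinear equations on Riemannian manifolds with negative curvature*, Indiana Univ. Math. J. 52 (2003); arXiv:math/0210303.

[HS] G. Huisken, C. Sinestrari, *Convexity estimates for mean curvature flow and singularities of mean convex surfaces*, Acta Math. 183 (1999), 45–70.

[K1] N. V. Krylov, *Boundedly inhomogeneous elliptic and parabolic equations in a domain*, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75–108.

[K2] N. V. Krylov, *On the general notion of fully nonlinear second-order elliptic equations*, Trans. Amer. Math. Soc. 347 (1995), 857–895.

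[XX] N. Xiang, Y. Xiong, *A class of sum Hessian quotient equations arising in conformal geometry*, arXiv:2610.21106.

[Y] R. Yuan, *On the partial uniform ellipticity and complete conformal metrics with prescribed curvature functions on manifolds with boundary*, arXiv:2011.08580.

[Z] J. Zhang, *Fully nonlinear prescribed curvature problems on closed manifolds with negative curvature*, arXiv:2510.06577.
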